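\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Volume sampling is optimal in the spectral norm\\ among stable row selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The span of $k$ volume-sampled rows of $A\in\R^{m\times n}$ gives a $\sqrt{(k+1)(n-k)}$-approximation to the best rank-$k$ matrix in the spectral norm. The known lower bounds are only of order $\sqrt n$. We close this gap for selection rules that depend weakly on individual rows, with no restriction on running time.

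On a simple random input, a rule that beats the volume sampling bound by a factor $t$ must reveal $\Omega(t)$ nats of information per selected row, conditionally on the other rows. Volume sampling reveals $O(1)$ nats, and the trade-off is tight. We also prove the following.
\begin{enumerate}
\item Under row replacements, gaining a factor $t$ requires amortized recourse $\Omega(t/\log n)$, while volume sampling can be maintained with constant recourse. The same lower bound holds for average sensitivity and for the degree of polynomial algorithms.
\item Every real matrix with $m$ rows satisfies a width--length inequality with the sharp constant $m$, where volume sampling gives $k(m-k+1)$. This yields the bound conjectured by Goreinov, Tyrtyshnikov and Zamarashkin in the limit of an isolated $k$-th singular value.
\end{enumerate}
Their conjecture itself, which concerns arbitrary subsets, remains open.
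\end{abstract}

\section{Introduction}

Row-subset selection asks for $k$ rows of a matrix whose span is nearly as good as the span of the top $k$ singular vectors. Deshpande and Rademacher \cite{DR} settled the Frobenius norm version by giving an efficient algorithm for volume sampling, whose guarantee is optimal. In the spectral norm their upper and lower bounds differ by a factor of about $\sqrt k$. The same factor separates the guarantees for rank-revealing factorizations and pseudoskeleton approximation from their conjectured values \cite{GTZ,GE}.

This paper identifies an obstruction to removing that factor. If a subset of Gaussian rows is much better than a volume-sampled one, then a constant fraction of its rows look very unlikely given the others. A rule that finds such a subset must therefore depend strongly on individual rows. Volume sampling does not, and among the rules that share this stability it is optimal.

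\section{Row-subset selection in the spectral norm}

Let $A_S$ consist of the rows of $A$ indexed by $S$, and let $\pi_S(A)$ be the projection of all rows onto their span. Let $A_k$ be the best rank-$k$ approximation to $A$. For $|S|=k$ the approximation ratio is
\[
\rho(A,S)=\frac{\norm{A-\pi_S(A)}_2}{\norm{A-A_k}_2}.
\]
Volume sampling picks $S$ with probability proportional to $\det(A_SA_S^T)$.

\begin{theorem}[\cite{DRVW,DR}]\label{thm:DR}
For $A\in\R^{m\times n}$ of rank greater than $k$, volume sampling satisfies $\E\,\rho(A,S)^2\le(k+1)(n-k)$. For $k=1$ and $A=(\mathbf 1\ \ \eps I)$ with $0<\eps<1$, every row has ratio $\Omega(\sqrt n)$.
\end{theorem}

If the columns of $U$ are the top $k$ left singular vectors of $A$, then $\rho(A,S)\le\norm{U_S^{-1}}_2$. So the following conjecture would give ratio $\sqrt m$ for every matrix.

\begin{conjecture}[\cite{GTZ}]\label{conj}
Every $U\in\R^{m\times k}$ with orthonormal columns has $k$ rows with $\norm{U_S^{-1}}_2\le\sqrt m$.
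\end{conjecture}

Maximum volume gives $\sqrt{1+k(m-k)}$, and efficient algorithms attain this bound \cite{Os,Da}. Sengupta and Pautov \cite{SP} proved the conjecture for $k=2$, and it is open for $3\le k\le m-3$ \cite{Sun}. Over the complex numbers the constant already fails for $k=2$ \cite{Ne}.

\subsection{Our results}

Our hard input replaces the column $\mathbf 1$ of Theorem \ref{thm:DR} by $k$ random columns:
\begin{equation}\label{eq:input}
A=(G\ \ \eps I_m),\qquad m\ge2k,\qquad 0<\eps\le1/\sqrt k .
\end{equation}
Here $G\in\R^{m\times k}$ has independent standard Gaussian rows $g_1,\dots,g_m$. Since $n-k=m$, the guarantee of volume sampling is $\sqrt{(k+1)m}$. A \emph{rule} is any measurable, possibly randomized, map from the input to a $k$-subset $S$. We write $G_{-i}$ for $G$ without row $i$.

\begin{definition}
The \emph{leakage} of a rule is
\[
\iota=\frac1k\sum_{i=1}^m I(S;g_i\mid G_{-i}),
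\]
where $I$ is conditional mutual information in nats.
\end{definition}

Up to normalization, this is the erasure mutual information used to measure stability in learning theory \cite{RRTWX}. Our main result says that leakage limits the gain over volume sampling. In all our lower bounds $t$ is an integer with $1\le t\le k/4$.

\begin{theorem}[main lower bound]\label{thm:main}
On the input \eqref{eq:input}, every rule satisfies
\[
\Pr\left(\rho(A,S)\le\frac{\sqrt{km}}{9t}\right)\le\frac{50(\iota+2)}{t}.
\]
In particular, if $k\ge500(\iota+2)$, then $\rho(A,S)\ge\sqrt{k(n-k)}\big/\big(1000(\iota+2)\big)$ with probability at least $1/2$.
\end{theorem}

The bound is tight up to constants, both for volume sampling and for larger leakage.

\begin{theorem}[matching upper bounds]\label{thm:upper}
On the input \eqref{eq:input} the following hold.
\begin{enumerate}
\item If $m\ge2k+4$ and $\eps$ is small enough, volume sampling has leakage at most $5$.
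\item For all integers $1\le t\le k$ and every large enough multiple $m$ of $k$, some rule of leakage at most $4t$ has $\rho(A,S)\le C\sqrt{km}/t$ with probability at least $1/2$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Taking $t\approx\sqrt k$ shows that, for large $m$, subsets of ratio $O(\sqrt m)$ do exist on these inputs. A rule that finds them needs leakage $\Omega(\sqrt k)$.

Leakage is controlled by more familiar notions of stability. Let $G^{(i)}$ be $G$ with row $i$ resampled. Following Varma and Yoshida \cite{VY}, with our own normalization, say that a rule has \emph{average sensitivity at most $r$} if, given $G$ and $G^{(i)}$, its outputs $S$ and $S^{(i)}$ on the two inputs can be coupled so that $\sum_i\E|S\triangle S^{(i)}|\le rk$.

\begin{corollary}[sensitivity]\label{cor:sens}
A rule of average sensitivity at most $r$ has leakage at most $2r\log m+1$.
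\end{corollary}

Next we let the input change. Start from \eqref{eq:input}. At each time $\tau=0,\dots,N-1$, replace a uniformly random row $i_\tau$ of $G$ by a fresh Gaussian row. Call the resulting matrices $G_0,G_1,\dots$ and $A^0,A^1,\dots$. An \emph{online rule} chooses $S_\tau$ from $A^0,\dots,A^\tau$ and its own coins, so it may remember the whole past. It has \emph{recourse at most $r$} if
\[
\sum_{\tau=0}^{N-2}\E|S_\tau\triangle S_{\tau+1}|\le r\cdot\frac{kN}{m}.
\]
Here $kN/m$ is the expected number of updates that hit a selected row.

\begin{theorem}[recourse]\label{thm:dyn}
If $N\ge m^2$, every online rule of recourse at most $r$ satisfies
\[
\frac1N\sum_{\tau=0}^{N-1}\Pr\left(\rho(A^\tau,S_\tau)\le\frac{\sqrt{km}}{9t}\right)\le\frac{50(2r\log m+3)}{t}.
\]
On the other hand, some online rule of recourse at most $4$ keeps $S_\tau$ exactly volume sampled at all times.
\end{theorem}

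A function $f:\R^{m\times k}\to\R^m$ has \emph{row degree at most $D$} if it is a sum of square-integrable functions that each depend on at most $D$ rows. This includes all polynomials of degree $D$. We say that $f$ \emph{selects} $S$ if $f_j(G)\ge1$ for $j\in S$ and $f_j(G)\le0$ for $j\notin S$.

\begin{theorem}[low degree]\label{thm:deg}
Let $f$ have row degree at most $D$ and $\E\norm{f}^2\le\gamma k$, where $D,\gamma\ge1$. The probability that $f$ selects a $k$-subset of ratio at most $\sqrt{km}/(9t)$ is at most $800\gamma D\log(m+1)/t$.
\end{theorem}

Thus, for $m$ polynomial in $k$, a gain of $k^\delta$ requires sensitivity, recourse, or (for bounded $\gamma$) degree at least $k^{\delta-o(1)}$.

The basic idea is as follows. A fresh Gaussian row has squared distance about $1$ from the span of $k-1$ other rows, and about $t$ from the span of $k-1-t$ of them. If both estimates roughly held for most selected rows, then deleting $t$ rows would lower the trace of the inverse Gram matrix by $\Omega(k/t)$. This change has rank at most $t$, so the inverse Gram matrix would have an eigenvalue $\Omega(k/t^2)$. Hence in a good subset many rows violate one of the two estimates, and each violation costs $\Omega(t)$ nats.

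Proving hardness through stability is the theme of the overlap gap literature \cite{Ga,GJW}, from which we also take the low-degree framework. Distances from Gaussian vectors to spans are a standard tool, used for a related selection problem by Tikhomirov \cite{Ti}. We know of no earlier bound of this kind for row-subset selection.

Our last result is on the side of existence, and holds for all real matrices. Let $B\in\R^{m\times k}$ have rank $k$, and let $0\ne c\in\R^k$. Define the finite sets
\begin{align*}
\mathcal X&=\{x: B^Tx=c,\ \text{the rows of $B$ in the support of $x$ are linearly independent}\},\\
\mathcal Y&=\{Bz:\langle c,z\rangle=1,\ \text{the rows of $B$ orthogonal to $z$ span $z^\perp$}\}.
\end{align*}
These are the basic solutions of a minimum-norm problem and the interpolating solutions of the dual least squares problem. The two unrestricted optima have product $1$. Volume sampling approximates their squares within factors $m-k+1$ and $k$, respectively \cite{AB,DW}. We show that the two losses cannot both be large.

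\begin{theorem}[width--length inequality]\label{thm:wl}
For every real $B$ and $c$ as above,
\[
\min_{x\in\mathcal X}\norm{x}^2\cdot\min_{y\in\mathcal Y}\norm{y}^2\le m.
\]
\end{theorem}

For the incidence matrix of a graph with two terminals, this is the classical inequality between a shortest path and a minimum cut \cite{Du,Le}. For general matrices it has the following consequence.

\begin{corollary}[isolated singular value]\label{cor:iso}
Fix $k\ge2$, $\delta>0$ and the singular vectors of $A\in\R^{m\times n}$. There is $K$ such that, whenever $\sigma_{k-1}\ge K\sigma_k>0$ and $\sigma_k\ge K\sigma_{k+1}$,
\begin{equation}\label{eq:iso}
\min_{|R|=k-1}\norm{A-\pi_R(A)}_2\le(1+\delta)\sqrt m\,\max_{|S|=k}\sigma_k(A_S).
\end{equation}
\end{corollary}

For $A=U$ as in Conjecture \ref{conj}, the left side of \eqref{eq:iso} is $1$, and \eqref{eq:iso} with $\delta=0$ is exactly the conjecture. That is the opposite extreme, in which all singular values coincide.

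\section{Preliminaries and notation}

Logarithms are natural, $H$ is Shannon entropy, and $\log_+x=\max(\log x,0)$. Almost surely, every $k$ rows of $G$ are linearly independent. We use the standard estimates
\begin{equation}\label{eq:chi}
\Pr(\chi_1^2\ge t/4)\le e^{-t/8},\qquad
\Pr(\chi_t^2\le t/2)\le(\sqrt e/2)^{t/2}\le e^{-t/11}.
\end{equation}
Each of the events $\smin(G)\le\sqrt m-\sqrt k-u$ and $\norm{G}_2\ge\sqrt m+\sqrt k+u$ has probability at most $e^{-u^2/2}$ \cite[Theorem II.13]{DS}.

Call a $k$-subset $S$ \emph{$t$-good} if $\smin(G_S)\ge t/\sqrt k$.

\begin{lemma}\label{lem:ratio}
For the input \eqref{eq:input} and $|S|=k$,
\begin{equation}\label{eq:ratio}
\rho(A,S)^2=\max_{\norm z=1}\frac{\norm{Gz}^2+\eps^2}{\norm{G_Sz}^2+\eps^2}.
\end{equation}
Outside an event of probability at most $6/t$, every $S$ with $\rho(A,S)\le\sqrt{km}/(9t)$ is $t$-good.
\end{lemma}
\begin{proof}
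We have $AA^T=GG^T+\eps^2I$, so $\norm{A-A_k}_2=\eps$. Let $\bar S$ be the complement of $S$. The Gram matrix of the rows of $A-\pi_S(A)$ in $\bar S$ is a Schur complement of $AA^T$, namely
\[
\eps^2\Big(I+G_{\bar S}\big(G_S^TG_S+\eps^2I\big)^{-1}G_{\bar S}^T\Big).
\]
Its largest eigenvalue gives \eqref{eq:ratio}.

Take $u=\sqrt m/8$. Since $m\ge2k\ge8t$, we get $\smin(G)\ge\sqrt m/6$ except with probability $e^{-m/128}\le128/(em)\le6/t$. In that case, any $S$ that is not $t$-good has
\[
\rho(A,S)^2\ge\frac{m/36}{(t^2+1)/k}\ge\frac{km}{72t^2}>\frac{km}{81t^2}.\qedhere
\]
\end{proof}

We also need that a small random set has small entropy.

\begin{lemma}\label{lem:entropy}
A random subset $X$ of $[m]$ satisfies $H(X)\le2\log m\cdot\E|X|+1/m$.
\end{lemma}
\begin{proof}
Entropy is at most the cross entropy with any other distribution. Use the distribution $p^{|X|}/(1+p)^m$ with $p=m^{-2}$.
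\end{proof}

\section{Lower bounds for stable selection}

Fix $t$. For a $k$-subset $S$, let $L$ be the set of its $t$ smallest indices. For $i\in S\setminus L$ put
\[
d_i=\operatorname{dist}\big(g_i,\operatorname{span}\{g_j:j\in S\setminus\{i\}\}\big)^2,\qquad
D_i=\operatorname{dist}\big(g_i,\operatorname{span}\{g_j:j\in S\setminus(L\cup\{i\})\}\big)^2.
\]
Call $i$ \emph{unusual for $S$} if $i\in S\setminus L$ and either $d_i\ge t/4$ or $D_i\le t/2$.

\begin{lemma}\label{lem:rare}
Fix $S$, $i$ and $G_{-i}$ in general position. If $g_i$ is standard Gaussian, then $i$ is unusual for $S$ with probability at most $2e^{-t/11}$.
\end{lemma}
\begin{proof}
The two spans have codimensions $1$ and $t+1$. So $d_i\sim\chi_1^2$ and $D_i\sim\chi^2_{t+1}$, and \eqref{eq:chi} applies.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem:many}
If $S$ is $t$-good, then at least $k/4$ indices are unusual for $S$.
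\end{lemma}
\begin{proof}
Let $W=(G_SG_S^T)^{-1}$ and $J=S\setminus L$. By block inversion,
\[
\Delta:=W_{JJ}-(G_JG_J^T)^{-1}=W_{JL}W_{LL}^{-1}W_{LJ}.
\]
Thus $0\preceq\Delta\preceq W_{JJ}$, and $\Delta$ has rank at most $t$. Since $S$ is $t$-good, $\norm W_2\le k/t^2$, and therefore $\tr\Delta\le k/t$.

A diagonal entry of an inverse Gram matrix is the reciprocal of the squared distance from that row to the span of the others. Hence $\Delta_{ii}=1/d_i-1/D_i$ for $i\in J$. If $i\in J$ is not unusual, then $\Delta_{ii}>4/t-2/t=2/t$. All diagonal entries of $\Delta$ are nonnegative, so there are at most $k/2$ such indices. This leaves at least $k-t-k/2\ge k/4$ unusual ones.
\end{proof}

We combine the two lemmas in a form that covers both the static and the online setting.

\begin{prop}\label{prop:core}
Let $S$ be a random $k$-subset, jointly distributed with $G$. Let $i$ be uniform in $[m]$ and independent of $(G,S)$. Let $\F$ be a $\sigma$-field that determines $i$ and $G_{-i}$ and is independent of $g_i$. Then
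\[
\Pr(S\text{ is $t$-good})\le\frac{44}{t}\Big(2+\frac mk\,I(S;g_i\mid\F)\Big).
\]
\end{prop}
\begin{proof}
Let $\mathcal U$ be the event that $i$ is unusual for $S$. By Lemma \ref{lem:many} and the independence of $i$,
\begin{equation}\label{eq:low}
\Pr(\mathcal U)\ge\frac{k}{4m}\Pr(S\text{ is $t$-good}).
\end{equation}
Now condition on $\F$. Let $P$ be the conditional law of $(S,g_i)$, and let $Q$ be the product of its two marginals. Under $Q$ the row $g_i$ is standard Gaussian and independent of $S$. So Lemma \ref{lem:rare} gives $Q(\mathcal U)\le2e^{-t/11}P(i\in S)$.

Apply the variational inequality $\E_P\phi\le\mathrm{KL}(P\|Q)+\log\E_Qe^\phi$ to $\phi=(t/11)\mathbf 1_{\mathcal U}$:
\[
\frac t{11}P(\mathcal U)\le\mathrm{KL}(P\|Q)+e^{t/11}Q(\mathcal U)\le\mathrm{KL}(P\|Q)+2P(i\in S).
\]
Averaging over $\F$ yields $(t/11)\Pr(\mathcal U)\le I(S;g_i\mid\F)+2k/m$. Combine this with \eqref{eq:low}.
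\end{proof}

\subsection{Leakage and sensitivity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Draw $i$ independently, and let $\F$ be generated by $i$ and $G_{-i}$. Then $I(S;g_i\mid\F)=k\iota/m$. Proposition \ref{prop:core} and Lemma \ref{lem:ratio} bound the probability in the theorem by
\[
\frac{44(\iota+2)+6}{t}\le\frac{50(\iota+2)}t.
\]
For the last statement take $t=\lceil100(\iota+2)\rceil\le101(\iota+2)\le k/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sens}]
Given $G$ and $G^{(i)}$, the law of $S^{(i)}$ depends only on $G^{(i)}$. Hence $S^{(i)}$ and $g_i$ are conditionally independent given $G_{-i}$. By the chain rule,
\[
I(S;g_i\mid G_{-i})\le I(S;g_i\mid S^{(i)},G_{-i})\le H(S\triangle S^{(i)}).
\]
Sum over $i$ and apply Lemma \ref{lem:entropy}.
\end{proof}

\subsection{Recourse}

An online rule has seen a row before the row is removed, and may have planned around it. To account for this we reveal the rows in reverse order of removal. The total information is then bounded by the entropy of the rule's trajectory.

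\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dyn}]
Let $h_\tau$ be the row removed at time $\tau$, that is, row $i_\tau$ of $G_\tau$. Given the schedule $(i_0,\dots,i_{N-1})$, the vectors $h_0,\dots,h_{N-1}$ and the rows of $G_N$ are a rearrangement of all $m+N$ independent Gaussian vectors used in the process.

Let $\F_\tau$ be generated by the schedule, $G_N$, and $h_{\tau+1},\dots,h_{N-1}$. It is independent of $h_\tau$. It determines the other rows of $G_\tau$, because each of them is removed later or survives to the end. Since the rule is online, $i_\tau$ is independent of $(G_\tau,S_\tau)$. So Proposition \ref{prop:core} applies at every time, with $\F=\F_\tau$.

Write $\mathbf S=(S_0,\dots,S_{N-1})$. The chain rule and Lemma \ref{lem:entropy} give
\begin{align*}
\sum_\tau I(S_\tau;h_\tau\mid\F_\tau)
&\le\sum_\tau I(\mathbf S;h_\tau\mid\F_\tau)
=I(\mathbf S;h_0,\dots,h_{N-1}\mid\F_{N-1})\le H(\mathbf S)\\
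&\le H(S_0)+\sum_\tau H(S_\tau\triangle S_{\tau+1})
\le m\log2+\frac{2rkN\log m}{m}+\frac Nm.
\end{align*}
As $N\ge m^2$ and $k\ge4$, the last expression is at most $(kN/m)(2r\log m+1)$. Average Proposition \ref{prop:core} over $\tau$ and apply Lemma \ref{lem:ratio}.
\end{proof}

\subsection{Low degree}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Put $\ell=t/(44\log(m+1))$. We may assume $\ell\ge1$, since otherwise the claimed bound exceeds $1$. Let
\[
f^{(i)}=\E[f\mid G_{-i}],\qquad \hat S_i=\{j:f^{(i)}_j>1/2\}.
\]
If $f$ selects $S$, then $|S\triangle\hat S_i|\le4\norm{f-f^{(i)}}^2$. In the Efron--Stein decomposition $f=\sum_Vf_V$ with respect to the rows, only sets with $|V|\le D$ occur. Therefore
\[
\sum_i\E\norm{f-f^{(i)}}^2=\sum_V|V|\,\E\norm{f_V}^2\le\gamma Dk.
\]

Let $p$ be the probability that $f$ selects a $t$-good set $S$. On that event there are at least $k/4$ unusual indices, by Lemma \ref{lem:many}. We bound their expected number in two parts.

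By Markov's inequality, the indices with $|S\triangle\hat S_i|>\ell$ contribute at most $4\gamma Dk/\ell$. For the other indices, note that $\hat S_i$ depends only on $G_{-i}$, and that at most $(m+1)^\ell$ sets lie within distance $\ell$ of it. By Lemma \ref{lem:rare} and a union bound, these indices contribute at most $2m(m+1)^\ell e^{-t/11}\le2e^{-t/22}$. Thus
\[
p\le\frac{16\gamma D}{\ell}+\frac8ke^{-t/22}\le\frac{704\gamma D\log(m+1)+44}{t}.
\]
Lemma \ref{lem:ratio} adds at most $6/t$.
\end{proof}

\section{The stability of volume sampling}

Both parts of Theorem \ref{thm:upper} use the same estimate.

\begin{lemma}\label{lem:leak}
Let a rule pick $S$ with probability proportional to a weight $w(S)\ge0$, and fix $i$. Suppose that $w(S)$ depends only on $G_{-i}$ when $i\notin S$. For $i\in S$, suppose that $w(S)=\bar w(S)\xi_S$, where $\bar w(S)$ depends only on $G_{-i}$, and $\xi_S$ has the law of a fixed variable $\xi$ given $G_{-i}$. Put $Z_0=\sum_{S\not\ni i}w(S)$ and $Z_1=\sum_{S\ni i}\bar w(S)$. Then
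\[
I(S;g_i\mid G_{-i})\le\big(1+\E\,\xi\log_+\xi\big)\,\E[Z_1/Z_0].
\]
\end{lemma}
\begin{proof}
The mutual information is at most the expected divergence from any distribution that depends only on $G_{-i}$. Use the one obtained by replacing $w(S)$ with $\bar w(S)$ for $S\ni i$. With $Z=\sum_Sw(S)\ge Z_0$, the divergence is
\[
\sum_{S\ni i}\frac{w(S)}Z\log\xi_S+\log\frac{Z_0+Z_1}{Z}
\le\sum_{S\ni i}\frac{\bar w(S)}{Z_0}\,\xi_S\log_+\xi_S+\frac{Z_1}{Z_0}.
\]
Take expectations, first over $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(1) As $\eps\to0$, the weights $\det(G_SG_S^T+\eps^2I)$ tend to $\det(G_S)^2$. By bounded convergence, $I(S;g_i\mid G_{-i})=H(S\mid G_{-i})-H(S\mid G)$ converges as well. So it suffices to get a bound below $5$ for the limiting weights.

For these, $\bar w(S)=\det(G_{S\setminus i}G_{S\setminus i}^T)$ and $\xi\sim\chi_1^2$, so that $\E\,\xi\log_+\xi\le\E\xi^2/e=3/e$. By Cauchy--Binet, $Z_1/Z_0=\tr(G_{-i}^TG_{-i})^{-1}$. This is the trace of an inverse Wishart matrix, with mean $k/(m-k-2)$. Hence
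\[
\iota\le\Big(1+\frac3e\Big)\frac m{m-k-2}<4.3.
\]

(2) Split the rows into $b+1=m/k$ disjoint blocks of size $k$. Pick a block $S$ with probability proportional to
\[
w(S)=\det(G_S)^{2t}\big/\,\E\det(G_S)^{2t}.
\]
The weights are independent and identically distributed, with mean $1$. Lemma \ref{lem:leak} applies with $\xi=g^{2t}/\E g^{2t}$, where $g$ is standard Gaussian. We have $\E\xi^2=\binom{4t}{2t}/\binom{2t}{t}\le4^t$, so Jensen's inequality gives $\E\,\xi\log_+\xi\le t\log4+1/e$. Also, $Z_1$ has mean $1$ and is independent of $Z_0$, which is a sum of $b$ weights. Thus
\[
\iota\le(t\log4+1+1/e)\,(b+1)\,\E[1/Z_0].
\]
Now
\[
\E[b/Z_0]=\int_0^\infty\big(\E e^{-uw/b}\big)^b\,du .
\]
The integrand decreases to $e^{-u}$ as $b\to\infty$. The integral is finite for $b>2t$, by the arithmetic--geometric mean inequality and $\E w^{-1/b}<\infty$. So $\E[b/Z_0]\to1$, and $\iota\le4t$ for large $m$.

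By the law of large numbers, the law of the chosen matrix $G_S$ converges in total variation to the law with density $w$ relative to the Gaussian. Under that law, $G_S^TG_S$ is Wishart with $k+2t$ degrees of freedom. A $(k+2t)\times k$ Gaussian matrix has smallest singular value at least $c(\sqrt{k+2t}-\sqrt{k-1})\ge c't/\sqrt k$ with probability at least $2/3$, for absolute constants $c,c'>0$ \cite{RV}. Finally, $\norm G_2\le3\sqrt m$ with probability tending to $1$, and \eqref{eq:ratio} gives $\rho(A,S)\le\norm G_2/\smin(G_S)$.
\end{proof}

For the online upper bound we use a known coupling. A volume sampling distribution $\mu$ is strongly Rayleigh \cite{BBL,AOR}, and so has the stochastic covering property \cite{PP}. In particular, if $0<\mu(i\in S)<1$, then $S\sim\mu(\cdot\mid i\in S)$ and $R\sim\mu(\cdot\mid i\notin S)$ can be coupled with $S\setminus\{i\}\subset R$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dyn}]
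Let $\mu$ and $\mu'$ be the volume sampling distributions before and after row $i$ is replaced. Conditioned on avoiding $i$, they are the same distribution $\nu$.

Given $S\sim\mu$, keep $S$ if $i\notin S$, and otherwise swap out $i$ using the coupling for $\mu$. The result has law $\nu$. Then, with probability $\mu'(i\in S)$, swap in $i$ using the coupling for $\mu'$ in reverse. The result has law $\mu'$. By symmetry, each of the two swaps occurs with probability $k/m$ on our random sequence. Each changes two indices, so the recourse is at most $4$.
\end{proof}

This rule is only shown to exist; we do not claim that the couplings can be computed efficiently.

\section{A width--length inequality for real matrices}

Note that $\langle x,y\rangle=1$ for all $x\in\mathcal X$ and $y\in\mathcal Y$. We will find a point $x$ and a distribution on $\mathcal Y$ for which this inner product has no cancellation.

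We use Rockafellar's conformal decomposition \cite{Ro}. Every vector $y$ in a real subspace is a sum of vectors $y^s$ of minimal nonempty support in that subspace, with $\sum_s|y_i^s|=|y_i|$ for all $i$.

\begin{lemma}\label{lem:conf}
If $y^0=Bz$ and $\langle c,z\rangle=1$, then some distribution $\pi$ on $\mathcal Y$ satisfies $\E_\pi|y_i|\le|y_i^0|$ for all $i$.
\end{lemma}
\begin{proof}
Decompose $y^0=\sum_sBz^s$ conformally in the column space of $B$, and put $\alpha_s=\langle c,z^s\rangle$. Minimality of the support means that the rows orthogonal to $z^s$ span a hyperplane. So $Bz^s/\alpha_s\in\mathcal Y$ whenever $\alpha_s\ne0$. Pick this vector with probability proportional to $|\alpha_s|$. The claim follows because $\sum_s|\alpha_s|\ge\sum_s\alpha_s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wl}]
Let $\Lambda\subset(0,\infty)$ be a compact interval containing every nonzero $|y_i|$ with $y\in\mathcal Y$. For $\lambda\in\Lambda^m$ define
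\[
\phi(\lambda)=\min\Big\{\sum_i|x_i|/\lambda_i:\ B^Tx=c\Big\}.
\]
The minimum is attained in the finite set $\mathcal X$, so $\phi$ is positive and continuous. By linear programming duality, some $z$ has $\langle c,z\rangle=\phi(\lambda)$ and $|(Bz)_i|\le1/\lambda_i$ for all $i$. Lemma \ref{lem:conf}, applied to $z/\phi(\lambda)$, shows that the following set of distributions on $\mathcal Y$ is nonempty:
\[
\Pi(\lambda)=\{\pi:\ \lambda_i\,\E_\pi|y_i|\le1/\phi(\lambda)\text{ for all }i\}.
\]
For each distribution $\pi$ on $\mathcal Y$, the choice of $\Lambda$ makes the set
\[
\Gamma(\pi)=\{\lambda\in\Lambda^m:\ \lambda_i\,\E_\pi|y_i|=\E_\pi y_i^2\text{ for all }i\}
\]
nonempty too. Both correspondences have convex values and closed graphs. Kakutani's fixed point theorem gives a pair with $\pi\in\Pi(\lambda)$ and $\lambda\in\Gamma(\pi)$. Write $\phi=\phi(\lambda)$. Then $\E_\pi y_i^2\le1/\phi$ for every $i$, so some $y\in\mathcal Y$ has $\norm y^2\le m/\phi$.

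Let $x\in\mathcal X$ attain $\phi$. Then
\[
1=\E_\pi\langle x,y\rangle\le\sum_i|x_i|\,\E_\pi|y_i|\le\frac1\phi\sum_i\frac{|x_i|}{\lambda_i}=1,
\]
so both inequalities are equalities. The first says that $x_iy_i\ge0$ for all $i$ and all $y$ in the support of $\pi$. The second says that $\E_\pi y_i^2=1/\phi$ whenever $x_i\ne0$. Therefore
\[
\frac{\norm x^2}{\phi}=\E_\pi\sum_i(x_iy_i)^2\le\E_\pi\Big(\sum_ix_iy_i\Big)^2=1.
\]
Multiplying the two bounds proves the theorem.
\end{proof}

Equality holds when $B$ consists of $m/k$ copies of $I_k$ and $c=\mathbf 1$. The real field is essential. For the rows $(1,0)$, $(0,1)$, $(1,1)$ and $c=(1,e^{i\pi/3})$, every vector in the complex analogues of $\mathcal X$ and $\mathcal Y$ has squared norm $2$, and $4>3$.

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $u_j$ be the left singular vectors of $A$. Apply Theorem \ref{thm:wl} to $B=(u_1,\dots,u_k)$ and $c=e_k$. This gives $x\in\mathcal X$ and $y=Bz\in\mathcal Y$ with $\norm x\norm y\le\sqrt m$.

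Extend the support of $x$ to a set $S$ with $B_S$ invertible. The last row of $B_S^{-1}$ is $x_S^T$. With $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_k)$ we have $\sigma_k(A_S)\ge\smin(B_S\Sigma)$, and so
\[
\frac{\sigma_k}{\sigma_k(A_S)}\le\sigma_k\norm{\Sigma^{-1}B_S^{-1}}_2\le\norm x+\frac{\norm{B_S^{-1}}_2}{K}.
\]

Next let $R$ index $k-1$ rows of $B$ that form a basis of $z^\perp$, and let $B'=(u_1,\dots,u_{k-1})$. Since $z_k=1$, the matrix $B'_R$ is invertible. The map $\Phi v=v-B'(B'_R)^{-1}v_R$ kills $u_1,\dots,u_{k-1}$. It sends $u_k$ to $y$, because $y-u_k$ is in the range of $B'$ and $y_R=0$. The rows of $A-\Phi A$ lie in the row span of $A_R$, so
\[
\norm{A-\pi_R(A)}_2\le\norm{\Phi A}_2\le\sigma_k\Big(\norm y+\frac{\norm\Phi_2}{K}\Big).
\]
Neither $B_S$ nor $\Phi$ depends on the singular values. Multiply the two bounds and take $K$ large.
\end{proof}

\section{Discussion}

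We have determined the spectral error of stable row selection up to a constant factor in terms of leakage, and up to a logarithm for constant recourse. The following questions remain.
\begin{itemize}
\item Conjecture \ref{conj} is still open. Our lower bounds do not refute it, but a rule attaining it cannot be stable in any of the senses above.
\item Our lower bounds do not cover all polynomial-time algorithms. For example, deterministic pivoting may change its whole output when one row changes. Can any efficient algorithm beat volume sampling by a factor $k^\delta$ on the input \eqref{eq:input} with $m=2k$?
\item The gap $K$ in Corollary \ref{cor:iso} depends on the singular vectors. Does a gap polynomial in $m$ suffice, and does the fixed point argument extend to clusters of singular values?
\end{itemize}

\end{document}
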